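\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\al}{\alpha}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A SHORT PROOF OF THE CLASSIFICATION OF SUBMANIFOLDS WITH HOMOTHETIC GAUSS MAP IN CODIMENSION TWO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of de Freitas' classification of the codimension two submanifolds of space forms with homothetic Gauss map. No earlier classification theorem is assumed. Those of Matsuyama and Kenmotsu, on which the original proof depends, are recovered along the way.
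\end{abstract}

\section{Introduction and statement of the main results}

The Gauss map of an isometric immersion $f:M^n\to\R^{n+p}$ sends each point to its tangent space, viewed as a point of a Grassmannian. By a formula of Obata \cite{Ob}, the metric it induces on $M^n$ is the \emph{third fundamental form}
\begin{equation}\label{third}
\III(X,Y)=\sum_{j=1}^n\ip{\al(X,X_j)}{\al(Y,X_j)}=\sum_{l=1}^p\ip{A_{\xi_l}^2X}{Y}.
\end{equation}
Here $\al$ is the second fundamental form, the $A_\xi$ are the shape operators, and $\{X_j\}$, $\{\xi_l\}$ are orthonormal tangent and normal frames. The same formula defines $\III$ in any space form $\Q_c^{n+p}$, and the Gauss map is called \emph{homothetic} if $\III$ is a constant multiple of the metric. We are concerned with the following problem.

\medskip
\emph{Which submanifolds of a space form have homothetic Gauss map?}
\medskip

The Gauss equation gives $\III=(n-1)c\ip{\cdot}{\cdot}+n\ip{\al}{H}-\mathrm{Ric}$, where $H$ is the mean curvature vector. So the problem includes the classification of minimal Einstein submanifolds, which in codimension two is due to Kenmotsu \cite{Ke} for $n=2$ and to Matsuyama \cite{Ma} for $n\geq3$. Mut\=o \cite{Mu} studied the Euclidean problem, and N\"olker \cite{No} solved it for flat normal bundle. The full answer in codimension two was found by de Freitas \cite{Fr}, and consists of the next two theorems.

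\begin{theorem}[de Freitas]\label{thm1}
An isometric immersion $f:M^n\to\R^{n+2}$ of a connected manifold, $n\geq2$, satisfies $\III=r^{-2}\ip{\cdot}{\cdot}$ for a constant $r>0$ if and only if $f(M^n)$ is an open subset of a round sphere $\Sp^n(r)\subset\R^{n+1}$ or of a product $\Sp^m(r)\times\Sp^{n-m}(r)\subset\R^{m+1}\times\R^{n-m+1}$ with $0<m<n$.
\end{theorem}

For $c\neq0$, view $\Q_c^{n+2}$ as a component of the quadric $\ip{x}{x}=1/c$ in a Euclidean or Lorentzian space $\E$ of dimension $n+3$. For $c=0$, put $\E=\R^{n+2}$. Given an orthogonal splitting of $\E$ with at least two summands, an \emph{extrinsic product} is a product of immersions of positive dimension, one into each summand, with image in $\Q_c^{n+2}$. If $c\neq0$, each factor is required to lie in a sphere or hyperbolic space centred at the origin. Since completeness is not assumed, we call $f$ \emph{reducible} if $f(M^n)$ is an open subset of the image of such a product. (Products inside a horosphere also count as reducible in \cite{Fr}. The theorem holds with either convention.) We call $f$ \emph{substantial} if its image lies in no totally geodesic hypersurface. Recall that the \emph{Veronese surface} is the standard minimal embedding of $\mathbb{RP}^2$, with constant curvature $c/3$, into $\Sp_c^4$.

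\begin{theorem}[de Freitas]\label{thm2}
Let $M^n$ be connected, $n\geq2$. If a substantial irreducible isometric immersion $f:M^n\to\Q_c^{n+2}$ has homothetic Gauss map, then $n=2$, $c>0$, and $f(M^2)$ is an open subset of a Veronese surface in $\Sp^4_c$.
\end{theorem}

The only earlier proof we know is that of \cite{Fr}. It decomposes the tangent bundle into blocks, and shows by two long eliminations among components of the Codazzi equation (Lemmas 4.3 and 4.4 there) that the blocks are totally geodesic or parallel. It then appeals to \cite{No,Ma,Ke} and to results of Calabi, Chern--Osserman and Bryant on minimal surfaces.

Our proof diagonalizes $\al$ over $\C$, so that $\al(Z_j,Z_k)=\delta_{jk}\zeta_j$ in a unitary basis. Differentiating the hypothesis once shows that $(\nabla\al)(\cdot,Z_j,Z_k)$ is orthogonal to both $\zeta_j$ and $\zeta_k$. In codimension two it therefore vanishes whenever these vectors are independent. This observation replaces the eliminations. It produces a parallel complex distribution, which the Gauss and Ricci equations exclude for $n\geq3$ unless the normal bundle is flat. Matsuyama's theorem is thus not needed.

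The simplification lies in Lemma \ref{key} and Proposition \ref{high}. The other ingredients are adapted from earlier work and are proved in full: Proposition \ref{surf} is Kenmotsu's, Lemma \ref{blocks} is a variant of \cite[Lemmas 3.2 and 3.4]{Fr}, and Proposition \ref{flat} follows N\"olker's argument as presented in \cite[Lemma 4.4(a)]{Fr}.

\section{Minimal Einstein surfaces}

We first fix notation for the whole paper; see \cite{DT} for the basic theory. Write $S(X,Y,Z)=(\nabla^\perp_X\al)(Y,Z)$. The Codazzi equation says that $S$ is symmetric in its three arguments. The Gauss and Ricci equations are
\begin{gather}
R(X,Y)Z=c\big(\ip{Y}{Z}X-\ip{X}{Z}Y\big)+A_{\al(Y,Z)}X-A_{\al(X,Z)}Y,\label{gauss}\\
\ip{R^\perp(X,Y)\xi}{\eta}=\ip{[A_\xi,A_\eta]X}{Y}.\label{ricci}
\end{gather}
All tensors, \emph{including the metric}, are extended complex multilinearly. The Hermitian product of $u$ and $v$ is thus $\ip{u}{\bar v}$.

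The next result is part of Kenmotsu's classification \cite{Ke}. We claim no novelty for the method. Formulas \eqref{log} are standard (see \cite{TG,ET}), and the last step is the classical compatibility condition for a function whose Laplacian and gradient length depend only on its value.

\begin{proposition}\label{surf}
Let $f:M^2\to\Q_c^4$ be a connected minimal surface with Gaussian curvature $K=c-1$ and nowhere vanishing normal curvature $t$. Then $|t|=1$, $c=3/2$, and $f(M^2)$ is an open subset of a Veronese surface.
\end{proposition}

\begin{proof}
Choose local orthonormal frames $X_1,X_2$ and $\xi_1,\xi_2$, so that $t=\ip{R^\perp(X_1,X_2)\xi_2}{\xi_1}$. Put
\[
Z=\frac{X_1-iX_2}{\sqrt2},\qquad e=\frac{\xi_1-i\xi_2}{\sqrt2},\qquad \al(Z,Z)=ae+b\bar e.
\]
Minimality means $\al(Z,\bar Z)=0$, and \eqref{gauss}, \eqref{ricci} give
\[
|a|^2+|b|^2=c-K=1,\qquad |a|^2-|b|^2=t.
\]
The line bundles $\C Z$, $\C e$, $\C\bar e$ are parallel, with curvatures $K$, $t$, $-t$. Since $S(\bar Z,Z,Z)=S(Z,Z,\bar Z)=0$, the coefficients $a$ and $b$ represent holomorphic sections of $(\C Z)^{-2}\otimes\C e$ and $(\C Z)^{-2}\otimes\C\bar e$. Away from its zeros, a holomorphic section $\sigma$ of a Hermitian line bundle of curvature $\kappa$ satisfies $\Delta\log|\sigma|^2=-2\kappa$. Hence
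\begin{equation}\label{log}
\Delta\log(1+t)=4K-2t,\qquad \Delta\log(1-t)=4K+2t,
\end{equation}
each equation holding wherever its logarithm is defined.

Suppose that $|t|<1$ on an open set. There $t$ is not locally constant, since \eqref{log} would then give $t=0$. So we may assume $\nabla t\neq0$. Solving \eqref{log} for $|\nabla t|^2$ and $\Delta t$ gives
\[
|\nabla t|^2=G(t):=2(1-t^2)(t^2-2K),\qquad \Delta t=F(t):=2t(4K-1-t^2).
\]
As $|\nabla t|$ is a function of $t$, the integral curves of $\nu=\nabla t/|\nabla t|$ are geodesics. Therefore $\theta=\operatorname{div}\nu$ satisfies the Riccati equation $\nu(\theta)+\theta^2+K=0$. Now $\theta=u/\sqrt G$, where
\[
u=F-\tfrac12G'=2t(t^2+2K-2),\qquad u-\tfrac12G'=-6t(1-t^2).
\]
The Riccati equation becomes
\[
0=u'+K+\frac{u\,(u-\frac12G')}{G}=\frac{(8-19K)\,t^2-2K(5K-4)}{t^2-2K}.
\]
Since $t$ takes a whole interval of values, $8-19K=0=K(5K-4)$, which is impossible.

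Thus $|t|=1$, and after a change of orientation $t=1$. Then $b=0$, and \eqref{log} gives $K=1/2$, that is, $c=3/2$. Rotate the normal frame so that $\al(Z,Z)=e$, and write $\nabla Z=i\omega Z$ and $\nabla^\perp e=i\psi e$ with real $1$-forms $\omega,\psi$. From $S(\bar Z,Z,Z)=0$ we get $\psi=2\omega$. So the metric and the tangent frame determine both $\al$ and $\nabla^\perp$. All of this applies to the Veronese surface in $\Sp^4_{3/2}$. By the uniqueness part of the fundamental theorem of submanifolds, $f$ is locally congruent to that surface. Finally, two Veronese surfaces sharing an open piece coincide by analyticity, and $M^2$ is connected.
\end{proof}

\section{The algebraic decomposition}

Let $V$ and $N$ be Euclidean vector spaces with $\dim V=n$ and $\dim N=2$. Let $\al:V\times V\to N$ be a symmetric bilinear form with $\III=\ip{\cdot}{\cdot}$, that is,
\begin{equation}\label{squares}
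A_\xi^2+A_\eta^2=I\quad\text{for every orthonormal basis $\xi,\eta$ of $N$}.
\end{equation}
Since the shape operators are self-adjoint, $V$ is an orthogonal sum of minimal nonzero subspaces invariant under all of them. Fix such a decomposition and call its summands \emph{blocks}.

\begin{lemma}\label{blocks}
Every block is a line or a plane. On a plane block, $A_\xi$ is traceless and nonzero for every $\xi\neq0$.
\end{lemma}

\begin{proof}
Restrict all operators to a block $P$. By \eqref{squares}, $A_\xi^2$ commutes with $A_\xi$ and $A_\eta$, so its eigenspaces are invariant. Hence the square of every shape operator is scalar, and by polarization so is $A_\xi A_\eta+A_\eta A_\xi$. If $X$ is an eigenvector of $A_\xi$, it follows that $\operatorname{span}\{X,A_\eta X\}$ is invariant. Thus $\dim P\leq2$.

If $\dim P=2$, then $A_\xi$ is not scalar, for otherwise an eigenvector of $A_\eta$ would span an invariant line. As $A_\xi^2$ is scalar, $A_\xi$ has eigenvalues $\pm\lambda$ with $\lambda\neq0$.
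\end{proof}

In each line block choose a unit vector. In each plane block choose an orthonormal basis $X_1,X_2$, and take the two vectors $Z=(X_1-iX_2)/\sqrt2$ and $\bar Z$. By the lemma, $\al(Z,\bar Z)=0$. Together these vectors form a unitary basis $Z_1,\dots,Z_n$ of $V\otimes\C$, which we call \emph{adapted}. It satisfies
\begin{equation}\label{diag}
\al(Z_j,Z_k)=\delta_{jk}\zeta_j,\qquad A_\xi Z_j=\ip{\zeta_j}{\xi}\bar Z_j,\qquad \ip{\zeta_j}{\bar\zeta_j}=\III(Z_j,\bar Z_j)=1,
\end{equation}
for some $\zeta_j\in N\otimes\C$ and all $\xi\in N\otimes\C$. For a line block, $\zeta_j$ is real. For a plane block, $\zeta_j$ and $\bar\zeta_j$ form a basis of $N\otimes\C$, because no $A_\xi$ with $0\neq\xi\in N$ vanishes on the block.

By minimality, the shape operators do not all commute on a plane block. So they commute on $V$ exactly when all blocks are lines.

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}

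Let $M^n$ be connected, $n\geq2$, and let $f:M^n\to\Q_c^{n+2}$ have homothetic Gauss map. If $\III=0$, then $f$ is totally geodesic, a case excluded in both theorems. Otherwise $\III=r^{-2}\ip{\cdot}{\cdot}$, and we rescale the ambient metric so that $r=1$. This preserves the sign of $c$. Section 3 then applies at every point.

\begin{lemma}\label{key}
At any point, for any adapted basis and all tangent vectors $X,Y$,
\begin{equation}\label{orth}
\ip{S(X,Y,Z_j)}{\bar\zeta_j}=0.
\end{equation}
In particular, $S(X,Z_j,Z_k)=0$ whenever $\zeta_j$ and $\zeta_k$ are linearly independent.
\end{lemma}

\begin{proof}
Consider the tensor
\[
T(X,Y,W)=\sum_k\ip{S(X,Y,Z_k)}{\al(W,\bar Z_k)},
\]
which is a metric contraction of $S\otimes\al$. It is symmetric in $X,Y$ by the Codazzi equation. It is skew in $Y,W$ because $T(X,Y,W)+T(X,W,Y)=(\nabla_X\III)(Y,W)=0$. A $3$-tensor with these two symmetries vanishes. Taking $W=\bar Z_j$ gives \eqref{orth}. By the symmetry of $S$, the vector $S(X,Z_j,Z_k)$ is then Hermitian orthogonal to both $\zeta_j$ and $\zeta_k$, and the normal space has dimension two.
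\end{proof}

The vanishing of $T$ is a classical argument. For $c=0$ it expresses the fact that the Hessian of a homothetic map, here the Gauss map, is normal to its image.

\begin{proposition}\label{high}
If $n\geq3$, then $f$ has flat normal bundle.
\end{proposition}

\begin{proof}
Suppose that $R^\perp$ vanishes nowhere on an open set $U$, which we shrink as needed. By \eqref{diag}, there is an orthonormal normal frame $\xi_1,\xi_2$ with $A_{\xi_1}$ invertible, and the tensor $B=A_{\xi_1}^{-1}A_{\xi_2}$ satisfies
\[
BZ_j=\frac{\ip{\zeta_j}{\xi_2}}{\ip{\zeta_j}{\xi_1}}\,Z_j.
\]
Thus $B$ is diagonalizable over $\C$. We may assume that its number of distinct eigenvalues is constant on $U$, so that its eigenvalues and eigenbundles are smooth. To the eigenbundle $D$ of an eigenvalue $\mu$ we attach the line bundle $L=\C(\xi_1+\mu\xi_2)$. At each point,
\[
D=\operatorname{span}\{Z_j:\zeta_j\in L\},\qquad \al(D,\,\cdot\,)\subset L.
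\]
By \eqref{ricci} there is a plane block at each point, so we may choose $\mu$ nowhere real. Then $D\cap\bar D=0$.

\medskip
\emph{Step 1: $D$ is parallel.} Let $D'$ be another eigenbundle, with line bundle $L'$. For sections $Z$ of $D$ and $W$ of $D'$ we have $\al(Z,W)=0$, and Lemma \ref{key} gives
\[
0=-S(X,Z,W)=\al(\nabla_XZ,W)+\al(Z,\nabla_XW).
\]
The two terms lie in $L'$ and $L$ respectively, so both vanish. Hence $\al(\nabla_XZ,Z_k)=0$ for every $Z_k\notin D$. By \eqref{diag}, this says that $\nabla_XZ\in D$.

\medskip
\emph{Step 2: $L$ is isotropic.} Fix any point of $U$ and an adapted basis vector $Z\in D$, and put $\zeta=\al(Z,Z)$. As $Z\neq\bar Z$, this vector comes from a plane block. Thus $\ip{Z}{Z}=0$, and $\zeta,\bar\zeta$ span the complexified normal space. Since $n\geq3$, there is another block $P$. By \eqref{gauss} and Step 1,
\begin{equation}\label{inD}
A_\zeta X=R(X,Z)Z\in D\qquad\text{for all }X\in P\otimes\C.
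\end{equation}
The operator $A_\zeta$ does not vanish on $P$. Otherwise $A_{\bar\zeta}$, and hence every shape operator, would vanish there, contrary to \eqref{squares}. So \eqref{diag} and \eqref{inD} show that some adapted basis vector $W\in P\otimes\C$ lies in $D$. Then $\bar W\notin D$, and in particular $P$ is a plane. But
\[
A_\zeta W=\ip{\al(W,W)}{\zeta}\,\bar W
\]
lies in $D$ by \eqref{inD}, so $\ip{\al(W,W)}{\zeta}=0$. Each of these two vectors spans $L$, which proves $\ip{L}{L}=0$.

\medskip
\emph{Step 3: a contradiction.} In rank two, an isotropic line is its own orthogonal complement for the bilinear form $\ip{\cdot}{\cdot}$. Differentiating $\ip{\sigma}{\sigma}=0$ for a section $\sigma$ of $L$ therefore shows that $L$ is parallel. Since $\al(D,\,\cdot\,)\subset L$, it follows that $S(X,D,D)\subset L$. On the other hand, $S(X,D,D)$ is Hermitian orthogonal to $L$ by \eqref{orth}, so it vanishes. Thus $\al:D\times D\to L$ is a parallel tensor between parallel bundles. With $Z$, $\zeta$ and $P$ as in Step 2, this implies
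\[
R^\perp(X,Y)\zeta=2\,\al\big(R(X,Y)Z,Z\big).
\]
Take for $X,Y$ a real basis of $P$. Then $R(X,Y)Z=0$ by \eqref{gauss}. So $R^\perp(X,Y)$ annihilates $\zeta$ and, being real, also $\bar\zeta$. Hence it is zero. By \eqref{ricci}, the shape operators commute on the plane block $P$, a contradiction.
\end{proof}

\begin{proposition}\label{flat}
If $f$ has flat normal bundle, then one of the following holds.
\begin{enumerate}
\item[(i)] $f$ is totally umbilical and not substantial. If $c=0$, its image is an open subset of a unit sphere $\Sp^n(1)$.
\item[(ii)] $c>-1$, and $f(M^n)$ is an open subset of an extrinsic product
\[
q+\Sp^{n_1}(\rho)\times\dots\times\Sp^{n_s}(\rho),\qquad \rho=(1+c)^{-1/2},\quad s\geq2.
\]
Here $q\in\E$, and the spheres are hyperspheres of mutually orthogonal Euclidean subspaces of $\E$.
\end{enumerate}
\end{proposition}

\begin{proof}
Pass to the universal cover, and let $J$ be a parallel rotation of the normal bundle by $\pi/2$. All blocks are lines, so at each point there are an orthogonal decomposition $T_xM=E_1\oplus\dots\oplus E_s$ and distinct unit normal vectors $\eta_1,\dots,\eta_s$ with
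\[
\al(Y,Z)=\sum_j\ip{Y^j}{Z^j}\,\eta_j,
\]
where $Y^j$ is the $E_j$-component of $Y$. These data are locally smooth on an open dense set, and we work there first.

For sections $Y$ of $E_j$ and $Z$ of $E_k$, with $j\neq k$,
\[
S(X,Y,Z)=\ip{\nabla_XY}{Z}(\eta_j-\eta_k).
\]
The left side is orthogonal to $\eta_j$ by \eqref{orth}, whereas $\eta_j-\eta_k$ is not. Hence every $E_j$ is parallel. Consequently $S(X,Y,Z)=\sum_j\ip{Y^j}{Z^j}\nabla^\perp_X\eta_j$ for all $X,Y,Z$. Also the mixed sectional curvatures vanish, so \eqref{gauss} gives
\begin{equation}\label{angle}
\ip{\eta_j}{\eta_k}=-c\qquad(j\neq k).
\end{equation}
As the angles between the $\eta_j$ are constant, $\nabla^\perp_X\eta_j=\psi(X)J\eta_j$ for a single $1$-form $\psi$. Let $X$ be an adapted basis vector. Since $n\geq2$, there is another one, say $Y\in E_j$, and
\[
\psi(X)J\eta_j=S(X,Y,Y)=S(Y,X,Y)=0.
\]
So $\psi=0$, and $S=0$ on a dense set, hence everywhere. Therefore $s$ is constant, and the $E_j$ and $\eta_j$ are globally defined and parallel.

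If $s=1$, then $J\eta_1$ is a parallel normal field with zero shape operator. It is thus constant in $\E$, and $f$ is not substantial. If moreover $c=0$, then $f+\eta_1$ is constant as well. This is case (i).

If $s\geq2$, then $1+c>0$ by \eqref{angle}. The $\E$-valued maps $h_j=\eta_j-cf$ satisfy $\ip{h_j}{h_k}=(1+c)\delta_{jk}$. For sections $Y$ of $E_j$, the Gauss and Weingarten formulas give
\[
d(f_*Y)(X)=f_*\nabla_XY+\ip{X}{Y}h_j,\qquad dh_j(X)=-(1+c)f_*X^j.
\]
So the spaces $V_j=f_*E_j\oplus\R h_j$ are constant, mutually orthogonal, positive definite subspaces of $\E$. The map $f_j=-h_j/(1+c)$ takes values in the sphere of radius $\rho$ in $V_j$, and $df_j(X)=f_*X^j$. Hence $q=f-\sum_jf_j$ is constant, and $f(M^n)$ lies in the stated product with $n_j=\dim E_j$. It is open there because the dimensions agree.

It remains to check that this is an extrinsic product, which is clear for $c=0$. For $c\neq0$, the vector $q$ is orthogonal to $f_*TM$, and also to each $h_j$, since $\ip{f}{h_j}=-1=\ip{f_j}{h_j}$. Thus $q+\Sp^{n_1}(\rho)$ lies in $(V_2\oplus\dots\oplus V_s)^\perp$. Its points have constant square norm $\ip{q}{q}+\rho^2=1/c-(s-1)\rho^2$, which has the sign of $c$. So it serves as the first factor, and the remaining spheres are the others.
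\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Suppose that the open set $U$ where $R^\perp\neq0$ is nonempty. Then $n=2$ by Proposition \ref{high}, and at each point of $U$ the tangent plane is a single block. So $f|_U$ is minimal by Lemma \ref{blocks}, and $K=c-1$ by \eqref{gauss} and \eqref{diag}. By Proposition \ref{surf}, the normal curvature has absolute value $1$ on $U$. Hence $U$ is closed, and $U=M^2$. The same proposition now shows that $c>0$ and that $f(M^2)$ is an open subset of a Veronese surface.

If $U$ is empty, Proposition \ref{flat} applies, and $f$ is either not substantial or reducible. This proves Theorem \ref{thm2}.

For $c=0$ the set $U$ must be empty. In case (ii) of Proposition \ref{flat} we then have $\rho=1$ and $n+s=\sum_j\dim V_j\leq n+2$, so $s=2$. Undoing the rescaling gives the two submanifolds of Theorem \ref{thm1}. Conversely, both satisfy $\III=r^{-2}\ip{\cdot}{\cdot}$ by \eqref{third}.
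\end{proof}

\begin{remark}
The argument also yields the classifications of Kenmotsu and Matsuyama. Let $f:M^n\to\Q_c^{n+2}$ be minimal and Einstein (of constant curvature if $n=2$), but not totally geodesic. Then its Gauss map is homothetic. If it is not a piece of a Veronese surface, Proposition \ref{flat} applies with $\sum_jn_j\eta_j=0$. Pairing this with $\eta_k$ and using \eqref{angle} gives $n_k=c(n-n_k)$. So $c>0$, and $f(M^n)$ is an open subset of a product of two or three spheres of equal dimension and radius.
\end{remark}

\begin{remark}
The identity $T=0$ in the proof of Lemma \ref{key} holds in every codimension, but the diagonalization \eqref{diag} uses codimension two. The present method therefore does not settle the conjecture on higher codimension posed at the end of \cite{Fr}.
\end{remark}

\end{document}
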